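\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Weighted Efficient Domination for $P_6$-Free Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em efficient dominating set} ({\em e.d.}) of a graph is a set of vertices whose closed neighborhoods partition the vertex set. Deciding whether an e.d.\ exists is NP-complete for $P_7$-free graphs. For $P_6$-free graphs, Lokshtanov, Pilipczuk and van Leeuwen, and independently Brandst\"adt and Mosca, showed that an e.d.\ of minimum weight can be found in polynomial time. The best previous bound is ${\cal O}(n^5m)$.

We give a deterministic algorithm for this problem with running time ${\cal O}(n+m)$. We also prove the conjecture of Brandst\"adt, Eschen and Friese that the square of a $P_6$-free graph with an e.d.\ is perfect.
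\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges. A vertex $v$ {\em dominates} the vertices of its closed neighborhood $N[v]$. A set $D\subseteq V$ is an {\em efficient dominating set} ({\em e.d.}) if $|N[v]\cap D|=1$ for all $v\in V$. Such sets go back to the perfect codes of Biggs \cite{Biggs}. In the {\sc Weighted Efficient Domination} (WED) problem, we are given weights $\omega:V\to\mathbb{Z}\cup\{\infty\}$ and have to find an e.d.\ of minimum finite weight or report that there is none.

\medskip

We write $P_k$ and $C_k$ for the chordless path and cycle on $k$ vertices, and call $G$ {\em $F$-free} if $F$ is not an induced subgraph of $G$. For $P_7$-free graphs, even the existence of an e.d.\ is NP-complete to decide (see \cite{BraMos2015,LokPilvan}), while for $P_5$-free graphs, WED is solvable in linear time \cite{Bra2015,BraMos2016}.

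The $P_6$-free case was shown to be polynomial by Lokshtanov, Pilipczuk and van Leeuwen \cite{LokPilvan}, using minimal triangulations, and independently by Brandst\"adt and Mosca \cite{BraMos2015}, whose direct algorithm takes time ${\cal O}(n^6m)$. The journal version \cite{BraMos2016} lowers this to ${\cal O}(n^5m)$, which is the best bound known to us. Faster algorithms have been found for subclasses \cite{BraEscFriKar,BraKar,Kar}, for instance ${\cal O}(n^3)$ for unweighted ($P_6$, banner)-free graphs \cite{Kar}.

\medskip

In Section \ref{sec:linear} we show that WED can be solved in time ${\cal O}(n+m)$ for all $P_6$-free graphs (Theorem \ref{thm:linear}). The graph is given by adjacency lists, and adding or comparing weights takes unit time. As in \cite{BraMos2015}, we first reduce the problem to choosing one vertex from each of a family of cliques. However, the algorithm of \cite{BraMos2015} tries all possibilities for up to six vertices of the e.d., whereas our reduction has a bounded number of branches and the resulting problem is solved without branching.

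\medskip

A different approach to WED uses the {\em square} $G^2$, in which distinct vertices are adjacent if their distance in $G$ is at most 2. Brandst\"adt, Eschen and Friese \cite{BraEscFri} conjectured that $G^2$ is perfect whenever $G$ is $P_6$-free and has an e.d.\ (see also the conclusion of \cite{BraMos2015}). They proved this for ($P_6$, house)-free and for ($P_6$, bull)-free graphs, and in general they excluded holes of length at least 5 from $G^2$. In Section \ref{sec:square} we exclude odd antiholes and thereby prove the conjecture (Theorem \ref{thm:perfect}).

\section{WED on $P_6$-free graphs in linear time}\label{sec:linear}

For $U\subseteq V$, let $N[U]=\bigcup_{u\in U}N[u]$ and $N(U)=N[U]\setminus U$. A vertex $x\notin U$ {\em contacts} $U$ if it has a neighbor in $U$, has a {\em join} to $U$ if $U\subseteq N(x)$, and {\em distinguishes} $U$ if it contacts $U$ but has no join to $U$. A vertex that distinguishes a connected set distinguishes one of its edges. A vertex $u\in U$ is {\em universal} for $U$ if $U\subseteq N[u]$. Components are identified with their vertex sets.

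\medskip

Throughout, $G$ is a connected $P_6$-free graph and $D$ is an e.d.\ of $G$. In this section $D$ has minimum finite weight, and it is unknown to the algorithm. Let $\dom(x)$ be the vertex of $D$ dominating $x$. A set $T$ is {\em closed} if $N(T)\cap D=\emptyset$, that is, if $\dom(t)\in T$ for all $t\in T$.

A {\em candidate set} is a set $C$ with $D\subseteq C\subseteq V$. Every component of $G[C]$ is closed. It contains exactly one $D$-vertex if and only if it has a universal vertex. Otherwise it contains at least two, and we call it {\em large}. No vertex has a join to a large component.

We say that an object with a certain property can be {\em guessed} if in linear time we can compute a list of bounded length that contains such an object. The algorithm follows all entries of the list. Our lemmas describe what happens for a right entry, and wrong entries are dealt with in Section \ref{sec:alg}.

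\medskip

Let $y$ contact a connected set $K$. A {\em tail} of $y$ for $K$ is an induced path $(y,t,t')$ with $t,t'\notin N[K]$. The components of $G[K\setminus N(y)]$ are the {\em leaves} of $K$ with respect to $y$. The following observation is used in similar form in \cite{BraMos2015,LokPilvan}.

\begin{lemma}\label{tail}
Let $y$ have a tail for $K$, and let $L$ be a leaf. Then every vertex of $N(L)\cap K$ has a join to $L$, and $|L\cap D|\le 1$.
\end{lemma}

\noindent{\bf Proof.}
Every $s\in N(L)\cap K$ is adjacent to $y$. If $s$ distinguished an edge $uu'$ of $L$, with $su\in E$, then $(t',t,y,s,u,u')$ would be an induced $P_6$. Since $K$ is connected and $L\ne K$, such a vertex $s$ exists, and it has at most one neighbor in $D$.
\qed

\begin{lemma}\label{compl}
Let $X_1,\ldots,X_r$ be subsets of a nonempty set $U$. In time ${\cal O}(|U|+r+\sum_i|X_i|)$, one can group them into classes of equal sets and find all pairs of classes whose sets are complementary in $U$.
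\end{lemma}

\noindent{\bf Proof.}
Fix $u_0\in U$. Replace $X_i$ by $U\setminus X_i$ if $|X_i|>|U|/2$, or if $|X_i|=|U|/2$ and $u_0\in X_i$. This costs ${\cal O}(|X_i|)$. Two sets are now equal if and only if they were equal or complementary before, and we know which sets were replaced. Equal sets are grouped by partition refinement \cite{PaiTar}, with one refinement for each element of $U$.
\qed

\medskip

Lemma \ref{compl}, applied to the closed neighborhoods, finds a cheapest e.d.\ with two vertices. An e.d.\ with one vertex consists of a universal vertex of $G$. In Section \ref{sec:reduce} we therefore assume $|D|\ge3$.

\subsection{Reducing the candidates to a disjoint union of cliques}\label{sec:reduce}

\subsubsection{Separation}

Call $T$ {\em separating} if $T$ is closed, $T\neq\emptyset$ and $N[T]\ne V$. In this case $C=V\setminus N(T)$ is a candidate set and $G[C]$ is disconnected. An edge $xy$ is a {\em cross edge} if $\dom(x)\neq\dom(y)$. The ends of a cross edge are not in $D$.

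\begin{lemma}\label{cross}
Given a cross edge, a separating set can be guessed.
\end{lemma}

\noindent{\bf Proof.}
Let $xy$ be the edge, $a=\dom(x)$ and $b=\dom(y)$. Partition $W=V\setminus N[\{x,y\}]$ into $W_a=W\cap N(a)$, $W_b=W\cap N(b)$ and the remainder $W'$. The set $W'$ contains $D\setminus\{a,b\}$, so it is not empty.

An edge $wu$ with $w\in W_a$ and $u\in W'$ would give the induced path $(b,y,x,a,w,u)$. By symmetry, no edge joins $W_a\cup W_b$ to $W'$. Hence the components of $G[W']$ are components of $G[W]$, and each of them is separating. Moreover, every $w\in W_a$ is adjacent to every $w'\in W_b$, since otherwise $(w,a,x,y,b,w')$ is an induced path.

If $W_a\cup W_b$ is empty or connected, it suffices to list two components of $G[W]$, or the only one. Otherwise, after guessing the order of $x$ and $y$, we may assume that $W_b=\emptyset$ and that $G[W_a]$ has at least two components. Choose $z\in N(x)\setminus N[y]$ with a join to as many components of $G[W]$ as possible. Note that $a\in N(x)\setminus N[y]$ has a join to all components of $G[W_a]$.

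If $\dom(z)\in\{a,b\}$, then $z$ has no join to any component of $G[W']$. By its choice, $z$ then has a join to all components of $G[W_a]$. Thus any component of $G[W]$ to which $z$ has no join is separating, and we list one.

If $\dom(z)\notin\{a,b\}$, we use that $z$ has a join to at most one component of $G[W']$. By its choice, $z$ has a neighbor $w\in W_a$. We list
\[T=V\setminus N[W\cup\{x,z\}].\]
Then $b\in T$ and $x\notin N[T]$. Every $s\in T$ is adjacent to $y$ and has $\dom(s)\in\{a,b\}$. If $\dom(s)=a$, then $(b,y,s,a,w,z)$ is an induced path. Hence $T\subseteq N[b]$, and $T$ is separating.

Each listed set is found in linear time, since one scan of the adjacency lists counts the neighbors of every vertex in every component that it contacts.
\qed

\medskip

To find a cross edge, we grow an induced path in the manner of Gy\'arf\'as \cite{Gya}.

\medskip

\noindent{\bf Separation Algorithm}

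\smallskip

\noindent{\bf Given:} A connected $P_6$-free graph $G$.\\
{\bf Task:} Compute a list of bounded length containing a separating set.

\smallskip

\noindent Choose any vertex $x_1$, set $M_0=V$, and do the following for $i=1,2,3$:
\begin{itemize}
\item[(a)] Let $Z_i=\{x_1,\ldots,x_i\}$ and $W_i=V\setminus N[Z_i]$. Choose $z_i\in N[Z_i]$ with a join to as many components of $G[W_i]$ as possible. Let ${\cal M}_i$ be the set of components to which $z_i$ has no join.
\item[(b)] List two members of ${\cal M}_i$ (all of them, if there are fewer). For each edge of $G[Z_i\cup\{z_i\}]$, list the sets from the proof of Lemma \ref{cross}.
\item[(c)] If ${\cal M}_i$ has a single member $M_i$ and $M_{i-1}\cap N(M_i)\neq\emptyset$, choose $x_{i+1}$ in this set. Otherwise stop.
\end{itemize}

\begin{lemma}\label{sep}
If $|D|\geq 3$, the Separation Algorithm lists a separating set. It runs in linear time.
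\end{lemma}

\noindent{\bf Proof.}
{\em Correctness:} Suppose that no listed set is separating, and let $d=\dom(x_1)$. We show by induction that round $i$ is completed, that $D\setminus\{d\}\subseteq M_i$, and that $(x_1,\ldots,x_{i+1})$ is an induced path.

By Lemma \ref{cross}, the connected set $Z_i\cup\{z_i\}$ contains no cross edge, so it lies in $N[d]$. Hence $D\setminus\{d\}\subseteq W_i$, and $z_i$ has no join to a component of $G[W_i]$ that meets $D$. The vertex $d$ has a join to all other components. By the choice of $z_i$, the members of ${\cal M}_i$ are therefore exactly the components that meet $D$.

If $M\in{\cal M}_i$ is not closed, then $d$ contacts $M$. So $M$ contains an edge $wu$ with $w\in N(d)$ and $u\notin N[d]$, and $(d,w,u,\dom(u))$ is an induced path whose last three vertices are in $M$. Two such components would give an induced $P_7$. Thus at most one member of ${\cal M}_i$ is not closed. A closed member is separating, so by step (b) we have ${\cal M}_i=\{M_i\}$, and $D\setminus\{d\}\subseteq M_i$.

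It follows that $M_i\subseteq M_{i-1}$, and the inclusion is proper because $N[x_i]$ meets $M_{i-1}$. Hence $x_{i+1}$ exists. It lies in $N[Z_i]$ but not in $N[Z_{i-1}]$, where $Z_0=\emptyset$, and it differs from $x_i$, which does not contact $M_i$. This completes the induction.

Now $M_3$ contains two $D$-vertices, so $x_4$ distinguishes an edge of $M_3$. This edge extends $(x_1,x_2,x_3,x_4)$ to an induced $P_6$, a contradiction.

\smallskip

{\em Time bound:} There are at most three rounds, and each takes linear time by the counting argument in the proof of Lemma \ref{cross}.
\qed

\subsubsection{Leaf-reduction}

We first record a direct consequence of $P_6$-freeness. Let $K,K'$ be disjoint connected sets with no edge between them, each containing two $D$-vertices. Then:
\begin{equation}\label{twoends}
\parbox{0.85\textwidth}{There is no induced path $(y_1,\ldots,y_t)$, $t\ge2$, outside $K\cup K'$ on which exactly $y_1$ contacts $K$ and exactly $y_t$ contacts $K'$.}
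\end{equation}
Indeed, $y_1$ and $y_t$ would distinguish edges of $K$ and $K'$, and these would extend the path to an induced path with at least six vertices. Applying (\ref{twoends}) to a shortest path between $K$ and $K'$ shows that some vertex contacts both sets.

\begin{lemma}\label{findy}
Let $C$ be a candidate set such that $G[C]$ is disconnected. In linear time one can find a candidate set $C'\subseteq C$ and, if $G[C']$ has large components, a vertex $y\notin C'$ that contacts each of them and has a tail for each of them.
\end{lemma}

\noindent{\bf Proof.}
Suppose first that $G[C]$ has at least two large components. Let $y\notin C$ contact as many of them as possible, and let $K$ be one that it contacts. Assume that $y$ does not contact the large component $K'$, and let $z$ contact both $K$ and $K'$. By the choice of $y$, some large component $K''$ is contacted by $y$ but not by $z$. A shortest $y$--$z$ path in $G[K\cup\{y,z\}]$ then contradicts (\ref{twoends}) for $K''$ and $K'$. So $y$ contacts, and hence distinguishes, all large components. An edge that it distinguishes in one of them gives a tail for any other.

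Now suppose that $K$ is the only large component, and let $A$ be another component. Take a shortest path $(y_0,y_1,\ldots,y_t)$ with $y_0\in A$ and $y_t\in N(K)$. If $t\ge2$, then $(y_t,y_{t-1},y_{t-2})$ is a tail for $K$. If $t=1$ and $y_1$ distinguishes $A$, then $y_1$ has a tail in $A$. In both cases we take $y=y_t$.

In the remaining case $y_1$ has a join to $A$. Then $\dom(y_1)\in A$, and we delete $N(y_1)\cap K$ from $C$. If there are now at least two large components, the first paragraph applies. If there is exactly one, say $K'$, then $K'\subset K$ is contacted by some $y\in N(y_1)\cap K$, and $(y,y_1,y_0)$ is a tail for $K'$.
\qed

\begin{lemma}\label{leaf}
Given a candidate set $C$ such that $G[C]$ is disconnected, one can guess a candidate set $C'$ such that every component of $G[C']$ contains exactly one $D$-vertex, except for at most one component, which contains two.
\end{lemma}

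\noindent{\bf Proof.}
Apply Lemma \ref{findy} and call the new candidate set $C$ again. If it has no large component, we are done. Otherwise let $O$ be the union of the large components, and let $S=O\cap N(y)$. The components of $G[O\setminus S]$ are the leaves, and Lemma \ref{tail} applies to all of them. If $D\cap S=\emptyset$, we can take $C'=C\setminus S$. Since $|D\cap S|\le1$, we may now assume that $D\cap S=\{q\}$.

For $s\in S$, let ${\cal L}(s)$ be the set of leaves contacted by $s$, and let ${\cal F}={\cal L}(q)$. The leaves in ${\cal F}$ contain no $D$-vertex. Every other leaf $L$ is closed and contains exactly one $D$-vertex, and the vertices of $O$ dominated by it are exactly those of $N[L]\cap O$. Hence:
\begin{equation}\label{oneleaf}
|{\cal L}(s)\setminus{\cal F}|\le1 \mbox{ for all } s\in S.
\end{equation}

Call a set ${\cal P}$ of leaves {\em good} if ${\cal F}\subseteq{\cal P}$ and $|{\cal P}\setminus{\cal F}|\le1$. Given a good set, we obtain $C'$ by deleting from $C$ all vertices of $S$ that contact a leaf outside ${\cal P}$. These leaves become components, and the rest of $O$ contains at most two $D$-vertices. We show that one can guess a good set, except in one case that we treat directly.

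Choose $s_1\in S$ such that ${\cal P}_1={\cal L}(s_1)$ has maximum size $r$. If ${\cal F}\subseteq{\cal P}_1$, then ${\cal P}_1$ is good by (\ref{oneleaf}). Otherwise (\ref{oneleaf}) and $|{\cal F}|\le r$ show that $|{\cal F}|=r$ and that ${\cal F}\setminus{\cal P}_1$ consists of a single leaf $L_0$. In this case it suffices to guess $L_0$, because ${\cal P}_1\cup\{L_0\}$ is good.

Choose $s_2\in S$ such that ${\cal P}_2={\cal L}(s_2)$ has size $r$ and differs from ${\cal P}_1$. Such a vertex exists, as $q$ is one. By (\ref{oneleaf}), $|{\cal P}_2\setminus{\cal P}_1|\le2$. So we can guess $L_0$ if $L_0\in{\cal P}_2$. Otherwise ${\cal P}_1$ and ${\cal P}_2$ are distinct sets, each consisting of ${\cal F}\setminus\{L_0\}$ and one more leaf. Thus we know the set
\[{\cal K}={\cal P}_1\cap{\cal P}_2={\cal F}\setminus\{L_0\}.\]
If some $s\in S$ contacts two leaves outside ${\cal K}$, then one of them is $L_0$ by (\ref{oneleaf}), and again we can guess $L_0$.

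In the remaining case, the sets $N[L]\cap O$ for the leaves $L\notin{\cal K}$ are pairwise disjoint. Let $U$ be the set of vertices of $O$ lying in none of them. Call $s\in S$ {\em valid for $L\notin{\cal K}$} if
\[N[s]\cap O=U\cup(N[L]\cap O).\]
The vertex $q$ is valid for $L_0$, since it dominates exactly those vertices of $O$ that the $D$-vertices in the leaves do not. So we obtain a candidate set $C'$ by keeping in $O$ only the leaves outside ${\cal K}$ and the valid vertices. A vertex valid for $L$ lies in $N(L)$. Its neighbors in $C'$ are therefore exactly the vertices of $L$ and the other vertices valid for $L$. Hence each component of $G[C'\cap O]$ is a leaf or has a universal vertex, and so it contains exactly one $D$-vertex.

All sets ${\cal L}(s)$ are computed in linear time. After labeling each vertex of $O$ by the part $U$ or $N[L]\cap O$ containing it, the validity of $s$ is tested in time ${\cal O}(\deg s)$.
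\qed

\subsubsection{Pair-reduction}

\begin{lemma}\label{pair}
Given a candidate set as in the conclusion of Lemma \ref{leaf}, one can compute in linear time a set $C$ that contains an e.d.\ of minimum weight and induces a disjoint union of cliques.
\end{lemma}

\noindent{\bf Proof.}
Replace every component that is not large by the clique of its universal vertices. If there is no large component, we are done. Otherwise let $K$ be the large component and let $D\cap K=\{p,q\}$.

Apply Lemma \ref{compl} to the subsets $N[u]\cap K$ of $K$, for $u\in K$. This gives disjoint pairs $(P,Q)$ of classes of vertices, and $p,q$ lie in the two classes of one pair. In each pair, $P$ and $Q$ are cliques with no edge between them. Call a pair {\em blocked} if some vertex outside $K$ has a join to $P\cup Q$. The pair of $p,q$ is not blocked. If it is the only such pair, we replace $K$ by $P\cup Q$ and are done. Otherwise we claim:
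\begin{equation}\label{decouple}
\parbox{0.85\textwidth}{If $x\in N(K)$ has no join to any other component, then $\dom(x)\in K$.}
\end{equation}

\noindent{\em Proof.} Suppose that $\dom(x)\notin K$. Then $x$ contacts, and so distinguishes, another component, and thus $x$ has a tail for $K$. Since $p,q\notin N(x)$, all leaves of $K$ with respect to $x$ are closed. By Lemma \ref{tail} there are exactly two, $L_p\ni p$ and $L_q\ni q$, and $N[p]\cap K=N[L_p]\cap K$.

Let $p',q'$ lie in the two classes of some pair, and suppose that $p'\in L_p$. Then $p'$ is adjacent to all vertices of the nonempty set $N(L_p)\cap K$. As $N[p']\cap K$ and $N[q']\cap K$ are disjoint, $q'\notin N[L_p]$. Hence $L_p\subseteq N[p']$, which gives $N[p']\cap K=N[p]\cap K$. So $p'$ is in the class of $p$. The same argument applies to $L_q$. Therefore $x$ blocks every pair other than that of $p,q$, a contradiction. $\diamond$

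\medskip

A vertex with a join to another component is dominated in that component. By (\ref{decouple}), we can thus compute the set $X=N[p]\cup N[q]$: it consists of $K$ and the vertices of $N(K)$ that have no join to another component. Using Lemma \ref{compl}, find a cheapest pair $p^*,q^*\in K$ whose closed neighborhoods partition $X$. Then $(D\setminus\{p,q\})\cup\{p^*,q^*\}$ is an e.d.\ of minimum weight, and we replace $K$ by $\{p^*,q^*\}$. All these steps take linear time.
\qed

\subsection{Solving WED when the candidates form disjoint cliques}\label{sec:cliques}

\begin{lemma}\label{cliques}
Let $C\subseteq V$ contain an e.d.\ of finite weight, and let $G[C]$ be a disjoint union of cliques $A_1,\ldots,A_k$. Then a cheapest e.d.\ contained in $C$ can be found in linear time.
\end{lemma}

We call the vertices of $B=V\setminus C$ {\em constraints}. A {\em solution} is a set consisting of one vertex from each $A_i$ and containing exactly one neighbor of each constraint. The solutions are exactly the e.d.s contained in $C$. We will delete vertices from the cliques and from $B$ without changing the set of solutions. All notions below refer to the current cliques.

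The {\em support} of $x\in B$ is $\supp(x)=\{i : x \mbox{ contacts } A_i\}$. Suppose we know that in every solution the neighbor of $x$ lies in $A_i$. Then we can {\em settle} $x$: we delete $A_i\setminus N(x)$, delete the neighbors of $x$ from all other cliques, and remove $x$ from $B$.

Call $x$ {\em mixed} if $|\supp(x)|\ge2$ and $x$ has no join to any $A_i$. A constraint that is not mixed can be settled. Two mixed constraints $x,x'$ are {\em in conflict} if their supports intersect and $|\supp(x)\cup\supp(x')|\ge3$.

Following \cite{BraMos2015}, we say that $x$ {\em overtakes} $x'$ in $A_i$ if $x$ distinguishes $A_i\setminus N(x')$. For $x,x'$ in conflict, let $I$ be the set of indices $i$ such that $x$ overtakes $x'$ in $A_i$, and let $J$ be the set of those where $x'$ overtakes $x$.

\begin{claim}\label{overtake}
We have $I=\emptyset$, or $J=\emptyset$, or $I=J=\{h\}$ for some $h$.
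\end{claim}

\noindent{\bf Proof.}
Otherwise there are distinct $i\in I$ and $j\in J$. Call an index {\em common} if it lies in both supports. Since $x,x'$ are mixed, every other index of $\supp(x)$ is in $I$, and every other index of $\supp(x')$ is in $J$.

We show that $i,j$ can be chosen so that some common index differs from both. Suppose that all common indices are in $\{i,j\}$. By symmetry, we may assume that there is an index $l\in\supp(x)\setminus\{i,j\}$, and then $l\in I$. If $i$ is common, replace $i$ by $l$. Otherwise $j$ is the only common index, and we replace $j$ by another index of $\supp(x')$.

Now let $h\notin\{i,j\}$ be common, and take a shortest $x$--$x'$ path in $G[A_h\cup\{x,x'\}]$. Extend it at $x$ by an edge of $A_i\setminus N(x')$ that $x$ distinguishes, and at $x'$ by an edge of $A_j\setminus N(x)$ that $x'$ distinguishes. The result is an induced path with at least six vertices, a contradiction.
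\qed

\begin{claim}\label{outcomes}
If $x,x'$ are in conflict, then one of the following statements holds for all solutions simultaneously:
\begin{itemize}
\item[$(i)$] $x$ and $x'$ have the same neighbor in the solution.
\item[$(ii)$] A specified one of $x,x'$ has its neighbor in a specified clique.
\item[$(iii)$] Both have their neighbors in $A_j\cup A_l$, for two specified indices $j,l\in\supp(x)\cap\supp(x')$.
\end{itemize}
The statement and the specified objects are determined by $I$, $J$ and $R=\{i: A_i\subseteq N(x)\cup N(x')\}$.
\end{claim}

\noindent{\bf Proof.}
As $x,x'$ are mixed, $R$ is contained in both supports. For $i\notin R\cup I$ we have $N(x)\cap A_i\subseteq N(x')$, and symmetrically for $J$. For each $i\in R$, the vertex chosen in $A_i$ is adjacent to $x$ or $x'$. Hence $|R|\le2$, and if $|R|=2$ then $(iii)$ holds for the two indices of $R$.

Let $R=\{j\}$. A common neighbor of $x,x'$ outside $A_j$ is in no solution, since the vertex chosen in $A_j$ would be a second neighbor of $x$ or $x'$. So if $I=\emptyset$, the neighbor of $x$ lies in $A_j$ and $(ii)$ holds. The case $J=\emptyset$ is symmetric. If $I=J=\{h\}$, then $(iii)$ holds for $j$ and $h$.

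Let $R=\emptyset$. If $I=\emptyset$ or $J=\emptyset$, the neighbor of one constraint is adjacent to the other, and $(i)$ holds. If $I=J=\{h\}$, then either one of the two neighbors lies outside $A_h$ and is adjacent to both constraints, or both lie in $A_h$. In either case they coincide, so $(i)$ holds.
\qed

\medskip

The following algorithm inserts the constraints one at a time and keeps a set of {\em stored} constraints with this property:
\begin{equation}\label{inv}
\parbox{0.85\textwidth}{If the supports of two distinct stored constraints intersect, then their union has at most two elements.}
\end{equation}
A constraint that is removed from $B$ is no longer stored.

\medskip

\noindent{\bf Constraint-Reduction Algorithm}

\smallskip

\noindent{\bf Given:} The cliques $A_1,\ldots,A_k$ and the set $B$.\\
{\bf Task:} Keep the set of solutions and achieve that all of $B$ is stored.

\smallskip

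\noindent Insert the constraints $x'$ in order of nondecreasing degree in $G$. To insert $x'$, repeat the first applicable step below until $x'$ is stored or removed:
\begin{itemize}
\item[(a)] If no stored constraint has a support meeting $\supp(x')$, store $x'$. Otherwise let $x$ be such a constraint and go on.
\item[(b)] If one of $x,x'$ is not mixed, settle it.
\item[(c)] If $\supp(x)=\supp(x')$ and this set has two elements, store $x'$.
\item[(d)] Now $x,x'$ are in conflict; apply Claim \ref{outcomes}. In case $(i)$, delete from the cliques all vertices adjacent to exactly one of $x,x'$, and remove $x'$. In case $(ii)$, settle the specified constraint. In case $(iii)$, delete the neighbors of $x$ and $x'$ from all cliques other than $A_j,A_l$, and store $x'$.
\end{itemize}

\noindent{\bf Proof of Lemma \ref{cliques}.}
{\em Correctness:} By Claim \ref{outcomes}, no step changes the set of solutions. Supports only shrink, so (\ref{inv}) needs to be checked only when $x'$ is stored. This is trivial in (a). In (c) and (d), $\supp(x')$ ends up inside a two-element set that was contained in $\supp(x)$. By (\ref{inv}), every other stored support meeting this set is contained in it, and after the step the same holds for $\supp(x)$. So (\ref{inv}) is preserved.

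At the end, form the connected components of the incidence graph of constraints and cliques. They can be optimized separately. By (\ref{inv}), each has at most two cliques or exactly one constraint.

If there is one clique, take its cheapest vertex adjacent to all constraints of the component. If there are two, we need one vertex from each such that their neighborhoods partition the constraints of the component, and Lemma \ref{compl} finds a cheapest such pair. If there is a single constraint $x$, let $\alpha_i$ and $\beta_i$ be the least weights in $A_i\cap N(x)$ and $A_i\setminus N(x)$, where $\min\emptyset=\infty$. We minimize $\alpha_j+\sum_{i\in\supp(x)\setminus\{j\}}\beta_i$ over $j\in\supp(x)$, using prefix and suffix sums. This last phase takes linear time.

\smallskip

{\em Time bound:} The degrees are sorted by bucket sort. We keep the cliques as doubly linked lists, together with their sizes. For each clique we keep a list of its edges to stored constraints, and we drop outdated entries when we meet them. Step (a) runs through $\supp(x')$ once during the whole insertion of $x'$, because these lists do not grow during the insertion. All executions of (a) thus take linear time in total.

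When the insertion of $x'$ starts, we mark $N(x')$ and compute the numbers $|N(x')\cap A_i|$ for $i\in\supp(x')$, the size of $\supp(x')$, and the number of cliques to which $x'$ has a join. This costs ${\cal O}(\deg x')$, and each later deletion updates these data in constant time.

One scan of $N(x)$ now gives $|N(x)\cap A_i|$ and $|N(x)\cap N(x')\cap A_i|$ for all $i\in\supp(x)$. Outside $\supp(x)$, the sets $I$ and $R$ have no elements, and $J$ consists of $\supp(x')\setminus\supp(x)$, whose size we know. So the applicable step, and the case of Claim \ref{outcomes}, are determined in time ${\cal O}(\deg x)$. Settling a constraint takes time proportional to its degree plus the number of deleted vertices.

A round that does not end the insertion of $x'$ removes $x$ from $B$. Apart from deletions it costs ${\cal O}(\deg x)$, which we charge to $x$. The last round costs ${\cal O}(\deg x+\deg x')$ apart from deletions. This is ${\cal O}(\deg x')$ by the order of insertion, and we charge it to $x'$. Each constraint is charged at most twice and each vertex is deleted at most once, so the total time is ${\cal O}(n+m)$.
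\qed

\subsection{The algorithm for WED on $P_6$-free graphs}\label{sec:alg}

\noindent{\bf Algorithm Linear-WED}

\smallskip

\noindent{\bf Given:} A connected $P_6$-free graph $G$ with vertex weights.\\
{\bf Task:} Find an e.d.\ of minimum finite weight, or report that there is none.

\begin{itemize}
\item[(a)] Find a cheapest e.d.\ with at most two vertices, if there is one, using Lemma \ref{compl}.
\item[(b)] Run the Separation Algorithm. For each listed set $T$, apply Lemma \ref{leaf} to $V\setminus N(T)$.
\item[(c)] To each resulting set, apply Lemma \ref{pair} and then Lemma \ref{cliques}.
\item[(d)] Test the sets found in (a) and (c). Return a cheapest one that is an e.d.\ of finite weight, or report that there is none.
\end{itemize}
A branch is abandoned if one of its steps cannot be carried out, or if it exceeds the linear time bound proved above for right guesses.

\begin{theorem}\label{thm:linear}
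WED can be solved deterministically in time ${\cal O}(n+m)$ for $P_6$-free graphs.
\end{theorem}

\noindent{\bf Proof.}
We run Algorithm Linear-WED on each component of the input graph.

{\em Correctness:} By step (d), only e.d.s of finite weight are returned. Let $D$ be an e.d.\ of minimum finite weight. If $|D|\le2$, step (a) finds an e.d.\ of the same weight. Otherwise, by Lemmas \ref{sep} and \ref{leaf}, some branch of (b) produces a candidate set to which Lemma \ref{pair} applies. By Lemmas \ref{pair} and \ref{cliques}, this branch yields an e.d.\ of minimum weight.

{\em Time bound:} The number of branches is bounded by an absolute constant. Each branch, and each test in (d), takes linear time.
\qed

\section{Squares of $P_6$-free graphs with an e.d.\ are perfect}\label{sec:square}

An {\em odd antihole} is the complement of $C_h$ for an odd $h\ge5$. By the Strong Perfect Graph Theorem \cite{CRST}, a graph is perfect if and only if it has no induced odd cycle of length at least 5 and no induced odd antihole. We use the following two results of Brandst\"adt, Eschen and Friese \cite[Theorems 2 and 3]{BraEscFri}.

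\begin{lemma}[\cite{BraEscFri}]\label{BEF}
Let $G$ be a $P_6$-free graph with an e.d.\ $D$. Then $G^2$ is $C_k$-free for all $k\ge5$, and no induced odd antihole of $G^2$ contains a vertex of $D$.
\end{lemma}

As before, we may assume that $G$ is connected. Two vertices are {\em close} if their distance in $G$ is at most 2, and {\em far} otherwise. Adjacency always refers to $G$. A vertex $v$ is {\em pure} if $N[v]\subseteq N[\dom(v)]$, and {\em impure} otherwise. Parts $(i)$ and $(ii)$ of the next lemma extend observations made for antiholes in \cite{BraEscFri}.

\begin{lemma}\label{far}
\mbox{}
\begin{itemize}
\item[$(i)$] Let $u,v$ be far, and let $u'\in N(u)$ and $v'\in N(v)$ be nonadjacent. Then every vertex close to both $u$ and $v$ is close to $u'$ or to $v'$.
\item[$(ii)$] If $u,v\notin D$ are far and both are close to $d\in D$, then exactly one of them is adjacent to $d$.
\item[$(iii)$] If $t$ is far from $u$ and $v$ but close to $\dom(u)$ and $\dom(v)$, then $\dom(u)=\dom(v)$.
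\item[$(iv)$] If $u,v$ are far and impure, then $u$ is close to $\dom(v)$ or $v$ is close to $\dom(u)$.
\item[$(v)$] Let $t$ be impure and far from $d\in D$. If $w,w'\in N(d)$, where $w$ is far from $t$ and $w'$ is close to $t$, then $ww'\in E$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
$(i)$: Let $t$ be close to $u,v$ and far from $u',v'$. Then $t\notin N[u]\cup N[v]$, so there are $x\in N(t)\cap N(u)$ and $y\in N(t)\cap N(v)$. Depending on whether $xy\in E$, one of $(u',u,x,y,v,v')$ and $(u',u,x,t,y,v,v')$ is an induced path.

\smallskip

$(ii)$: They are not both adjacent to $d$, since they are far. If neither is, then $d$ is far from $u'=\dom(u)$ and $v'=\dom(v)$, contrary to $(i)$.

\smallskip

$(iii)$: Suppose that $a=\dom(u)$ and $b=\dom(v)$ differ. Then $a,b$ are far, and $(i)$ applied to $a,b$ shows that $uv\in E$. For a common neighbor $x$ of $t$ and $a$, the path $(t,x,a,u,v,b)$ is induced.

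\smallskip

$(iv)$: Suppose not, and let $a=\dom(u)$ and $b=\dom(v)$. Choose $x\in N(u)\setminus N[a]$ and $y\in N(v)\setminus N[b]$. By the supposition and $(ii)$, the vertices $a,b,\dom(x),\dom(y)$ are distinct. Consider the induced paths $P=(a,u,x,\dom(x))$ and $Q=(b,v,y,\dom(y))$. The only possible edge between them is $xy$, and it would give the induced path $(a,u,x,y,v,b)$. So by (\ref{twoends}), some vertex $z$ contacts both paths. It distinguishes both, and hence has a tail for each.

If $z$ were adjacent to neither $a$ nor $u$, then the leaf of $P$ containing $a$ and $u$ would be distinguished by the next vertex of $P$, contrary to Lemma \ref{tail}. Thus $z$ is adjacent to $a$ or $u$, and likewise to $b$ or $v$. It is not adjacent to both $a$ and $b$, nor to both $u$ and $v$. Hence $z$ is a common neighbor of $u$ and $b$, or of $v$ and $a$, a contradiction.

\smallskip

$(v)$: Suppose that $ww'\notin E$, and let $a=\dom(t)$. There is a common neighbor $x$ of $t$ and $w'$, and for every such $x$ the path $(t,x,w',d,w)$ is induced. Since $a$ does not extend it to an induced $P_6$, every such $x$ is adjacent to $a$. Choose $y\in N(t)\setminus N[a]$. Then $yw'\notin E$. If $xy\notin E$, the path $(y,t,x,w',d,w)$ is induced, and otherwise $(\dom(y),y,x,w',d,w)$ is induced.
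\qed

\medskip

Now suppose that $G^2$ contains an induced odd antihole $A$. By Lemma \ref{BEF}, it has $h\ge7$ vertices and $A\cap D=\emptyset$. Write $A=\{v_i: i\in\mathbb{Z}_h\}$ so that two of its vertices are far exactly when their indices are consecutive. We call the pairs $v_iv_{i+1}$ {\em co-edges}.

Let $d_i=\dom(v_i)$, and note that $d_i\ne d_{i+1}$. For $d\in D$, let $H_d$ be the set of vertices of $A$ close to $d$. A {\em run} of $d$ is a maximal set of cyclically consecutive vertices in $H_d$. For $j=i\pm1$, we say that $v_i$ {\em sees} $v_j$ if $v_i\in H_{d_j}$. Parts $(ii)$, $(iii)$ and $(i)$ of Lemma \ref{far} give:
\begin{itemize}
\item[(A)] In every co-edge contained in $H_d$, exactly one end is adjacent to $d$. In particular $H_d\ne A$, since $h$ is odd.
\item[(B)] If $v_i$ sees both $v_{i-1}$ and $v_{i+1}$, then $d_{i-1}=d_{i+1}$.
\item[(C)] $H_{d_i}\cup H_{d_{i+1}}\supseteq A\setminus\{v_{i-1},v_{i+2}\}$.
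\end{itemize}

\begin{claim}\label{runs}
Every run has odd size or size $h-1$. If $v_i$ is pure, then $|H_{d_i}|=h-1$.
\end{claim}

\noindent{\bf Proof.}
If $v_1,\ldots,v_\ell$ is a run of $d$ of even size $\ell\le h-3$, then $d,v_0,\ldots,v_{\ell+1}$ induce an odd antihole in $G^2$, contrary to Lemma \ref{BEF}. If $v_i$ is pure, then $H_{d_i}$ contains $v_i$ and the $h-3$ vertices $v_{i+2},\ldots,v_{i-2}$. These do not form a run, so $H_{d_i}$ also contains $v_{i-1}$ or $v_{i+1}$.
\qed

\begin{claim}\label{long}
No run has size $h-1$.
\end{claim}

\noindent{\bf Proof.}
Suppose that $H_d=A\setminus\{v_0\}$. By (A) and symmetry, we may assume that $v_1,v_3,\ldots,v_{-2}\in N(d)$. Then $v_{-1}$ is impure and sees $v_{-2}$. Since $d_0\ne d$, (B) gives $v_{-1}\notin H_{d_0}$. If $v_0$ is pure, then $H_{d_0}=A\setminus\{v_{-1}\}$ by Claim \ref{runs}, and we start again with $d_0$ in place of $d$. So we may assume that $v_0$ is impure.

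By Lemma \ref{far} $(iv)$, $v_0$ is close to $b=d_{-1}$. Neither $v_0$ nor $v_1$ is adjacent to $b$, so $v_1$ is far from $b$ by (A). In particular $v_1v_{-1}\notin E$. By Lemma \ref{far} $(v)$ with $t=v_0$ and $w=v_1$, the vertex $v_1$ is adjacent to $v_3$ and to $v_{-2}$.

Next we show that $d_2=b$. By (C) for $v_2v_3$, we have $v_0\in H_{d_2}$. By Lemma \ref{far} $(i)$ with $(u,v,u',v')=(v_1,v_2,v_{-2},d_2)$, we have $v_{-1}\in H_{d_2}$. So $d_2\in\{d_{-1},d_0\}$ by (A), and $d_2\neq d_0$ because $v_{-1}\notin H_{d_0}$.

Let $r$ be a common neighbor of $v_{-1}$ and $v_1$. Since $v_1$ is far from $v_2$ and $b$, and $v_{-1}$ is far from $v_{-2}$, the only possible chord of the path $(v_2,b,v_{-1},r,v_1,v_{-2})$ is $v_2v_{-1}$. Hence $v_2v_{-1}\in E$. Now Lemma \ref{far} $(i)$ with $(u,v,u',v')=(v_3,v_2,v_1,v_{-1})$ shows that $v_0$ is close to $v_1$ or $v_{-1}$, a contradiction.
\qed

\medskip

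Thus all runs have odd size and all vertices of $A$ are impure. By Lemma \ref{far} $(iv)$, in every co-edge one end sees the other. Moreover, every run meets an even number of co-edges, and no co-edge meets two runs of the same $d$. Since $h$ is odd, it follows that:
\begin{equation}\label{odd}
\mbox{For every } d\in D, \mbox{ an odd number of co-edges lie in } A\setminus H_d.
\end{equation}

\begin{claim}\label{cover}
For every $i$, we have $H_{d_i}\cup H_{d_{i+1}}=A$.
\end{claim}

\noindent{\bf Proof.}
By symmetry, let $i=0$ and let $v_0$ see $v_1$. By (C), only $v_{-1}$ and $v_2$ have to be considered. Either $v_{-1}$ sees $v_0$, and so $v_{-1}\in H_{d_0}$, or $v_0$ sees $v_{-1}$, and so $d_{-1}=d_1$ by (B). In both cases $v_{-1}$ is in the union.

The run of $d_1$ containing $v_0,v_1$ has odd size, so it contains $v_2$ or $v_{-1}$. In the second case $d_{-1}=d_1$ by (A), and (C) for $v_{-1}v_0$ shows that $v_2$ is in the union.
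\qed

\begin{theorem}\label{thm:perfect}
If $G$ is a $P_6$-free graph with an e.d., then $G^2$ is perfect.
\end{theorem}

\noindent{\bf Proof.}
By Lemma \ref{BEF} and the Strong Perfect Graph Theorem, it suffices to show that the antihole $A$ cannot exist.

Let $\Gamma$ be the simple graph with vertices $d_i$ and edges $d_id_{i+1}$, for $i\in\mathbb{Z}_h$. It is connected and not bipartite. For a vertex $a$ of $\Gamma$, (\ref{odd}) gives a co-edge $v_jv_{j+1}$ outside $H_a$. If $b$ is a neighbor of $a$ in $\Gamma$, this co-edge lies in $H_b$ by Claim \ref{cover}, and so $b\in\{d_j,d_{j+1}\}$ by (A). Hence $\Gamma$ has maximum degree at most 2, and the two neighbors of a vertex of degree 2 are adjacent. So $\Gamma$ is a triangle. Denote its vertices by $a_k$, $k\in\mathbb{Z}_3$. By Claim \ref{cover}, the three sets $O_k=A\setminus H_{a_k}$ are pairwise disjoint.

If $v\in O_k$ and $\dom(v)=a_j$, then $j\ne k$. Give $v$ the sign $+$ if $k=j+1$, and the sign $-$ if $k=j-1$. There are three kinds of co-edges.

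\begin{itemize}
\item Both ends lie in the same set $O_k$. They are dominated by $a_{k-1}$ and $a_{k+1}$, so their signs differ.
\item The ends are $u\in O_k$ and $v\in O_l$ with $k\neq l$. Let $j$ be the third index. Both ends are in $H_{a_j}$, so by (A) we may assume that $\dom(u)=a_j$. Then $\dom(v)=a_k$. Since $k=j+1$ if and only if $l=k+1$, the signs agree.
\item One end $v_i$ lies in no set $O_k$. Then $v_i$ sees $v_{i-1}$ and $v_{i+1}$, so $d_{i-1}=d_{i+1}$ by (B). Let $a_k$ be the vertex of $\Gamma$ other than $d_i$ and $d_{i+1}$. By (A), both $v_{i-1}$ and $v_{i+1}$ lie in $O_k$. They therefore have the same sign, and we give this sign to $v_i$.
\end{itemize}

Thus, going once around $A$, the sign changes exactly at the co-edges contained in one of the three sets $O_k$. By (\ref{odd}), their number is a sum of three odd numbers. But the number of sign changes around a cycle is even. This contradiction proves the theorem.
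\qed

\section{Conclusion}

By Theorem \ref{thm:linear}, WED on $P_k$-free graphs is solvable in linear time for all $k\le6$, that is, for every $k$ for which it is not NP-hard. The algorithm does not test $P_6$-freeness. On other graphs it still returns only genuine e.d.s, but it may miss a cheapest one or find none. It does not use Theorem \ref{thm:perfect} and never constructs $G^2$.

Theorem \ref{thm:perfect} does not extend to even antiholes. Take three disjoint triangles $\{a_i,v_i,v_{i+3}\}$, $i=1,2,3$, and an edge $xx'$, and make $x$ adjacent to $a_1,v_1,v_3,v_5$ and $x'$ adjacent to $a_2,v_2,v_4,v_6$. This graph is $P_6$-free and has the e.d.\ $\{a_1,a_2,a_3\}$, and $v_1,\ldots,v_6$ induce the complement of $C_6$ in its square.

\end{document}
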